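# A direct proof of the duality theorem for enriched Priestley spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Nora proved that the dual of the category of Łukasiewicz-enriched Priestley spaces embeds fully and reflectively in the category of finitely complete and finitely cocomplete $[0,1]$-categories. We derive this from a single finite-subcover argument. We also give a short proof of the relational duality that it restricts, so that no earlier duality theorem is assumed. The same proof works for the product t-norm. Up to isomorphism, these are the only two continuous t-norms for which the theorem holds.

## 1. Introduction

For a $[0,1]$-enriched Priestley space $X$, let $CX$ be the set of morphisms $X\to[0,1]^{\mathrm{op}}$. Let $\mathsf{Priest}_{\mathbb V}$ be the Kleisli category of the enriched Vietoris monad. The definitions are recalled in Sections 2 and 4.

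**Theorem 1.** *Let $\otimes$ be the Łukasiewicz tensor or multiplication on $[0,1]$.*

1. *The functor $C\colon\mathsf{Priest}^{\mathrm{op}}\to\mathsf{FinLat}$ is fully faithful and has a left adjoint.*
2. *The functor $C\colon(\mathsf{Priest}_{\mathbb V})^{\mathrm{op}}\to\mathsf{FinSup}$ is fully faithful.*
3. *The second functor restricts to the first. A Kleisli arrow $r$ comes from a morphism of $\mathsf{Priest}$ if and only if $Cr$ preserves finite weighted limits.*

### Previous work

Part 2 is due to Hofmann and Nora [HN18, Theorem 9.10]. For the Łukasiewicz tensor, parts 1 and 3 are the main theorem of their later paper [HN23, Theorem 3.24]. Their proof, the only one I know, starts from part 2 and uses:

- a characterisation of left adjoint distributors between ultrafilter-quantale categories [HS11, Proposition 3.5];
- Cauchy completeness of enriched compact Hausdorff spaces, viewed as such categories [HR18, Corollary 4.18];
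- the negation $u\mapsto1-u$, which exchanges limits and colimits and confines the argument to the Łukasiewicz tensor;
- a density theorem for continuous functors among semicontinuous ones, derived from approach theory [Low97, Proposition 1.6.5] through an ultrafilter lemma and five corollaries [HN23, 3.17–3.23].

More recently, Abbadini and Hofmann [AH26] used a Tietze-type theorem to show that every separated metric compact Hausdorff space is Priestley, and that the dual category of these spaces is an infinitary variety. They do not treat the embedding into $\mathsf{FinLat}$.

### What is new

The proof below uses none of the four ingredients above.

- Part 1 is proved in Section 3, independently of part 2. Its only nonformal step is Lemma 2.
- Part 2 is proved directly in Section 4, and part 3 then follows at once.
- Parts 1 and 3 for multiplication appear to be new. By [AH26], this case covers all separated metric compact Hausdorff spaces. Section 5 shows that the theorem extends to no further continuous t-norms.

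The proof of Theorem 1 is complete at the end of Section 4. An independent appendix gives a short proof of the other principal result of [HN23], on local copresentability.

Lemma 2 follows the pattern of the classical proof that the characters of $C(X)$ are point evaluations. Related reconstruction results are due to Kaplansky [Kap47] and Banaschewski [Ban83] for lattices of all continuous functions, Ben Yaacov [BY13, §4] for symmetric metrics, and Abbadini [Abb, Chapter 5] for compact ordered spaces, with addition as an operation. The proof of Lemma 3 adapts the construction of the density of an idempotent measure [KM97, Aki99].

## 2. Definitions

Let $u\otimes v$ be $\max(0,u+v-1)$ or $uv$. Define $u\Rightarrow v$ by
$$u\otimes w\le v\iff w\le(u\Rightarrow v).$$
Thus $u\Rightarrow v$ is $\min(1,1-u+v)$ or $\min(1,v/u)$ respectively, with $(0\Rightarrow v)=1$. In both cases $\otimes$ is continuous, each map $u\Rightarrow(-)$ is monotone and continuous, and
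$$(u\Rightarrow v)=1\iff u\le v. \tag{1}$$

**Spaces.** A *$[0,1]$-category* is a set $X$ with a map $a\colon X\times X\to[0,1]$ such that $a(x,x)=1$ and $a(x,y)\otimes a(y,z)\le a(x,z)$. A *functor* $f\colon(X,a)\to(Y,b)$ is a map with $a(x,y)\le b(fx,fy)$.

If $X$ also carries a compact Hausdorff topology, let $CX$ be the set of continuous $\psi\colon X\to[0,1]$ such that
$$a(x,y)\otimes\psi(y)\le\psi(x)\qquad(x,y\in X). \tag{2}$$
The space $X$ is *Priestley* if $CX$ separates points and
$$a(x,y)=\inf_{\psi\in CX}\bigl(\psi(y)\Rightarrow\psi(x)\bigr). \tag{P}$$
The compatibility with the topology required in [HN23], namely upper semicontinuity of $a$, follows from (P). Priestley spaces and continuous functors form the category $\mathsf{Priest}$.

**Algebras.** The category $\mathsf{FinSup}$ consists of the separated $[0,1]$-categories with finite weighted colimits, and the functors preserving them. The category $\mathsf{FinLat}$ is defined likewise, with both finite weighted colimits and finite weighted limits.

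A finite weighted colimit is a finite join of copowers $u\otimes s$. Dually, a finite weighted limit is a finite meet of powers, which we write $u\Rightarrow s$ (see [HN18, §2]). Therefore:

- The morphisms of $\mathsf{FinSup}$ are the maps preserving $0$, $\vee$ and all $u\otimes(-)$. We call them *linear*.
- The morphisms of $\mathsf{FinLat}$ are the linear maps that also preserve $1$, $\wedge$ and all $u\Rightarrow(-)$. We call them *homomorphisms*. They preserve the constants $u=u\otimes1$.

In $[0,1]^X$, with structure $\inf_x(f(x)\Rightarrow g(x))$, all these operations are pointwise. The subset $CX$ is closed under them. Indeed, they preserve continuity, and the only case in which (2) needs checking is that of powers:
$$u\otimes a(x,y)\otimes(u\Rightarrow\psi(y))\le a(x,y)\otimes\psi(y)\le\psi(x).$$
So $Cf(\psi)=\psi\circ f$ defines a functor $C\colon\mathsf{Priest}^{\mathrm{op}}\to\mathsf{FinLat}$.

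## 3. Duality for functions

**Lemma 2.** *Every homomorphism $\Phi\colon CX\to[0,1]$ is evaluation at a point of $X$.*

*Proof.* Suppose not, and let $x\in X$. Choose $h\in CX$ with $h(x)\ne\Phi(h)$, and a constant $t$ strictly between these two numbers. Taken in a suitable order, $h$ and $t$ are functions $p,q\in CX$ with
$$p(x)<q(x)\quad\text{and}\quad\Phi(p)>\Phi(q).$$
Put $f_x=(\Phi(p)\Rightarrow p)$ and $g_x=(\Phi(p)\Rightarrow q)$. Then $f_x\le g_x$ on the open neighbourhood $\{p<q\}$ of $x$, whereas $\Phi(f_x)=1$ and $\Phi(g_x)<1$ by (1).

Finitely many of these neighbourhoods, say those of $x_1,\dots,x_n$, cover $X$. Hence
$$f_{x_1}\wedge\dots\wedge f_{x_n}\le g_{x_1}\vee\dots\vee g_{x_n}$$
on all of $X$. Applying $\Phi$ gives $1\le\bigvee_i\Phi(g_{x_i})<1$, a contradiction. ∎

*Proof of Theorem 1, part 1.* For $A\in\mathsf{FinLat}$, let $SA$ be the set of homomorphisms $A\to[0,1]$. It is closed in $[0,1]^A$, because the operations of $[0,1]$ are continuous. Give it the structure
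$$a(\Phi,\Psi)=\inf_{s\in A}\bigl(\Psi(s)\Rightarrow\Phi(s)\bigr).$$
The coordinate functions belong to $C(SA)$, separate points, and already give the infimum in (P). So $SA$ is Priestley.

Morphisms $X\to SA$ and homomorphisms $A\to CX$ both amount to maps $k\colon X\times A\to[0,1]$ such that each $k(x,-)$ is a homomorphism and each $k(-,s)$ lies in $CX$. This correspondence is natural, so $S$ is left adjoint to $C$.

The counit, read in $\mathsf{Priest}$, is the map $X\to SCX$, $x\mapsto\mathrm{ev}_x$. By the definition of a Priestley space, it is injective and preserves $a$ exactly. By Lemma 2 it is surjective. A continuous bijection between compact Hausdorff spaces is a homeomorphism, so the counit is an isomorphism. Hence $C$ is fully faithful. ∎

## 4. Duality for relations

We first recall the data that define the functor in part 2 ([Hof14]; see also [HN23, §3]).

The points of the enriched Vietoris space $VX$ are the upper semicontinuous maps $\varphi\colon X\to[0,1]$ with
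$$\varphi(x)\otimes a(x,y)\le\varphi(y).$$
These are the $\mathscr U$-functors $X\to[0,1]$ of [HN23]. The space $VX$ is compact Hausdorff, and its structure $a_V$ is given by
$$w\le a_V(\varphi,\varphi')\iff w\otimes\varphi'\le\varphi\ \text{ pointwise}.$$
The unit of the monad is $x\mapsto a(x,-)$, and $V1=[0,1]^{\mathrm{op}}$. The Kleisli extension of $\psi\in CX$ is the continuous functor $\langle-,\psi\rangle\colon VX\to V1$, where
$$\langle\varphi,\psi\rangle=\sup_{x\in X}\varphi(x)\otimes\psi(x).$$
A Kleisli arrow is a continuous functor $r\colon X\to VY$. The functor $C$ sends it to the linear map $Cr\colon CY\to CX$ given by $Cr(\psi)(x)=\langle r(x),\psi\rangle$. We use nothing else about the monad.

**Lemma 3.** *For a Priestley space $X$, the assignment $\varphi\mapsto\langle\varphi,-\rangle$ is an order isomorphism from $VX$ onto the set of linear maps $CX\to[0,1]$, both ordered pointwise.*

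*Proof.* Each $\langle\varphi,-\rangle$ is linear, because $\otimes$ distributes over suprema. For $y\in X$, let $N_y$ be the set of $g\in CX$ that equal $1$ on a neighbourhood of $y$. For linear $\Phi$, put
$$\Phi^\flat(y)=\inf_{g\in N_y}\Phi(g).$$
Both assignments are monotone. We show that they are mutually inverse.

If $\psi\in CX$ and $u<\psi(y)$, then $(u\Rightarrow\psi)\in N_y$. Thus $u\otimes\Phi^\flat(y)\le\Phi\bigl(u\otimes(u\Rightarrow\psi)\bigr)\le\Phi(\psi)$. Taking the supremum over $u$ gives
$$\Phi^\flat(y)\otimes\psi(y)\le\Phi(\psi). \tag{3}$$

*(a) $\Phi^\flat\in VX$.* It is upper semicontinuous, because each $g\in N_y$ lies in $N_z$ for all $z$ near $y$. For $g\in N_y$, (2) gives $a(x,y)\le g(x)$, and then (3) gives $\Phi^\flat(x)\otimes a(x,y)\le\Phi(g)$. Take the infimum over $g$.

*(b) $\langle\Phi^\flat,\psi\rangle=\Phi(\psi)$.* The inequality $\le$ is (3). For the converse, let $t>\langle\Phi^\flat,\psi\rangle$ be real. For each $y$, continuity of $\otimes$ gives $g_y\in N_y$ and $\varepsilon_y>0$ such that $u_y=\min(1,\psi(y)+\varepsilon_y)$ satisfies $u_y\otimes\Phi(g_y)<t$. Near $y$ we have $\psi\le u_y\otimes g_y$. By compactness, $\psi$ lies below a finite join of the functions $u_y\otimes g_y$. Linearity gives $\Phi(\psi)<t$.

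*(c) $\langle\varphi,-\rangle^\flat=\varphi$.* Every $g\in N_y$ satisfies $\langle\varphi,g\rangle\ge\varphi(y)$. For the converse, let $t>\varphi(y)$ be real. Inequality (3) for $\Phi=\mathrm{ev}_x$, together with (P), gives $\inf_{g\in N_y}g(x)\le a(x,y)$. Therefore, for every $x$,
$$\inf_{g\in N_y}\varphi(x)\otimes g(x)\le\varphi(x)\otimes a(x,y)\le\varphi(y)<t.$$
So the sets $\{\varphi\otimes g<t\}$, for $g\in N_y$, cover $X$. They are open, since $\varphi\otimes g$ is upper semicontinuous. Choose a finite subcover. The meet of the corresponding functions is some $g\in N_y$ with $\langle\varphi,g\rangle\le t$. ∎

*Proof of Theorem 1, part 2.* Let $H\colon CY\to CX$ be linear. By Lemma 3, there is exactly one function $r\colon X\to VY$ with
$$\langle r(x),\psi\rangle=(H\psi)(x)\qquad(x\in X,\ \psi\in CY).$$
We must show that $r$ is a continuous functor.

The continuous maps $\langle-,\psi\rangle$ separate the points of the compact space $VY$, so they generate its topology. Each $H\psi$ is continuous, and hence so is $r$.

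Next, $a(x,x')\otimes r(x')$ belongs to $VY$. Inequality (2) for $H\psi$ reads
$$\langle a(x,x')\otimes r(x'),\psi\rangle\le\langle r(x),\psi\rangle.$$
Lemma 3 gives $a(x,x')\otimes r(x')\le r(x)$, which says that $r$ is a functor. ∎

*Proof of Theorem 1, part 3.* A morphism $f\colon X\to(Y,b)$ gives the Kleisli arrow $f_*(x)=b(fx,-)$. By (2) and $b(y,y)=1$, we have $\langle b(y,-),\psi\rangle=\psi(y)$. Thus $C(f_*)=Cf$, which is a homomorphism.

Conversely, if $Cr$ is a homomorphism, part 1 gives $f$ with $Cr=Cf=C(f_*)$. Part 2 then gives $r=f_*$. ∎

## 5. The range of tensors is sharp

A continuous t-norm with no idempotent in $(0,1)$ is isomorphic to the Łukasiewicz tensor or to multiplication [MS57], so Theorem 1 holds for it. For every other continuous t-norm, $C$ does not even take values in $\mathsf{FinLat}$.

**Proposition 4.** *If a continuous t-norm has an idempotent $e\in(0,1)$, then $CX$ fails to have powers for some Priestley space $X$.*

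*Proof.* First, $e\otimes v=e\wedge v$ for all $v$. If $v\ge e$, then $e=e\otimes e\le e\otimes v\le e$. If $v\le e$, then $v=e\otimes w$ for some $w$ by continuity, and so $e\otimes v=v$.

Take $X=[0,1]$ with its usual topology and $a(x,y)=0$ for $x\ne y$. Then $CX$ consists of all continuous maps $X\to[0,1]$, and $X$ is Priestley.

The $e$-th power of $\mathrm{id}$ in $CX$ would be the greatest $f\in CX$ with $e\wedge f\le\mathrm{id}$. Every solution satisfies $f(x)\le x$ for $x<e$, and hence $f(e)\le e$. But all the functions $\min(1,\,x+n\max(0,x-e))$, $n\in\mathbb N$, are solutions. A greatest solution would therefore equal $1$ on $(e,1]$, contradicting continuity. ∎

## Appendix. Local copresentability

Let $Q$ be a completely distributive commutative quantale with unit $k$, and write $\lll$ for its totally below relation. Assume there is a countable $D\subseteq Q$ with $v=\bigvee\{d\in D: d\lll v\}$ for all $v$. Give $Q$ its Lawson topology. This is compact Hausdorff, and all sets ${\uparrow}v$ and ${\downarrow}v$ are closed [GHK+03]. Define $Q\text{-}\mathsf{Priest}$ as in Section 2, with $Q$ in place of $[0,1]$ and $a(x,x)\ge k$.

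**Theorem 5** ([HN23, 4.43–4.44]). *The category $Q\text{-}\mathsf{Priest}$ is locally $\aleph_1$-copresentable, and its $\aleph_1$-copresentable objects are those with metrisable topology. If $Q$ is finite, it is locally finitely copresentable, and its finitely copresentable objects are the finite ones.*

The original proof uses limit sketches and a limit-preservation theorem for the Priestley reflection. We replace both by encoding $a$ as a single closed set. The purely topological case goes back to [GU71].

*Proof.* **Step 1: hypographs.** The set $U_d=\{v:d\lll v\}$ is open, being the complement of ${\downarrow}\bigvee\{w:d\not\le w\}$. The countably many open sets $U_d$ and $Q\setminus{\uparrow}d$, for $d\in D$, generate a Hausdorff topology. By compactness it is the Lawson topology, so $Q$ is metrisable.

The relation $u\otimes v\le w$ is closed. Indeed, if it fails, there are $d\lll u$ and $d'\lll v$ with $d\otimes d'\not\le w$, and it then fails throughout $U_d\times U_{d'}\times(Q\setminus{\uparrow}(d\otimes d'))$. By (P), the set
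$$\Gamma X=\{(x,y,v):v\le a(x,y)\}$$
is therefore closed in $X\times X\times Q$. A map $g\colon X\to Y$ is a functor exactly when $g\times g\times\mathrm{id}$ maps $\Gamma X$ into $\Gamma Y$.

The category is complete. Take the topological limit $(p_i\colon X\to X_i)$ with $a(x,y)=\bigwedge_i a_i(p_ix,p_iy)$. The functions $\psi\circ p_i$ show that it is Priestley. For inverse systems over directed sets, $\Gamma X=\lim\Gamma X_i$.

**Step 2: a compactness fact.** Let $K=\lim K_i$ be an inverse limit of compact Hausdorff spaces over a directed set.

(∗) *An open subset of $K_i$ containing the image of $K$ contains the image of some $K_j$, $j\ge i$.*

Otherwise the preimages of its complement would form an inverse system of nonempty compact Hausdorff spaces with empty limit. If the index set is countably directed, (∗) extends to countable intersections of open sets. In particular, it then applies to preimages of closed sets under continuous maps into metrisable spaces.

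**Step 3: metrisable objects are $\aleph_1$-copresentable.** Let $X=\lim X_i$ over a countably directed set. Let $f\colon X\to Y$ be a morphism with $Y$ metrisable, and embed $Y$ topologically in $\mathbb R^{\mathbb N}$.

By Stone–Weierstrass, each coordinate of $f$ is the uniform limit of a sequence of continuous functions, each factoring through some $p_i$. One index $i$ serves for all of them, so $f$ factors continuously through $p_i(X)$. By Tietze's theorem, $f=g\circ p_i$ for a continuous $g\colon X_i\to\mathbb R^{\mathbb N}$.

Apply (∗) to $g^{-1}(Y)$: after increasing $i$, the map $g$ takes values in $Y$. Then apply (∗) to the preimage of $\Gamma Y$ in $\Gamma X_i$: after increasing $i$ again, $g$ is a functor. Finally, if $g\circ p_i=g'\circ p_i$, apply (∗) to the preimage of the diagonal under $(g,g')$. This shows that $g$ and $g'$ agree at a later stage.

**Step 4: generation.** For countable $T\subseteq CX$, let $X_T$ be the image of $X$ in $(Q^{\mathrm{op}})^T$. It is a metrisable Priestley space. The map $X\to\lim_TX_T$ is injective and preserves $a$ exactly, since $X$ is Priestley. It is surjective by compactness, and so is an isomorphism.

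Up to isomorphism there is only a set of metrisable objects, so the category is locally $\aleph_1$-copresentable. If $X$ is $\aleph_1$-copresentable, its identity factors through some $X_T$, so $X$ is metrisable.

**Step 5: finite $Q$.** In Step 3, let $Y$ be finite and the index set merely directed. Regard $Y$ as a set of integers, and choose a continuous $g\colon X_i\to\mathbb R$ with $|f-g\circ p_i|<\frac12$. By (∗), after increasing $i$, all values of $g$ lie at distance less than $\frac12$ from $Y$. Rounding gives a continuous factorisation of $f$. The other two applications of (∗) now involve open sets, since $Y$ and $Q$ are discrete. In Step 4, use finite sets $T$. ∎
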